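\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\IR}{\lambda^{\mathsf{IR}}}
\newcommand{\IRe}{\lambda^{\mathsf{IR}}_{\eta}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\U}{\op{U}}
\newcommand{\Prop}{\op{Prop}}
\newcommand{\Sig}{\op{Sig}}
\newcommand{\fr}{\mathtt{K}}
\newcommand{\tom}{\to_{\mathsf m}}
\newcommand{\NN}{\mathcal N}
\newcommand{\WW}{\mathcal W}
\newcommand{\nf}{\mathrm{nf}_{\mathsf m}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\lam}{\mathrm{lam}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\bs}[1]{\mathbf{#1}}
\newcommand{\ee}{\varnothing}
\newcommand{\infer}[3]{\dfrac{#2}{#3}\,\text{\small(#1)}}

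\title{Strong Normalization for Impredicative Type Theory\\ with Induction-Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Induction-recursion allows one to generate a type simultaneously with a
function defined on it. Predicative type theory with this principle is known
to be consistent and to satisfy canonicity. This paper proves strong
normalization, and does so in the presence of an impredicative sort. The
theory has a cumulative hierarchy of universes, each closed under large
inductive-recursive definitions, whose signatures are ordinary terms.
Judgmental equality may include $\eta$-rules and proof irrelevance. The proof
assumes Mahlo cardinals. It equips a set-theoretic model with realizers taken
from a calculus that never erases a subterm, and it assigns to each typable
term a natural number that drops at every reduction step. For the theory
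without the $\eta$-rules and proof irrelevance, we deduce that judgmental
equality and type checking are decidable.
\end{abstract}

\section{Introduction}

The subject of this paper is \textbf{strong normalization} (SN) for type
theory with \textbf{induction-recursion}. An inductive-recursive definition
introduces a type $X$ together with a function $T : X \to O$, and the types
of the constructors of $X$ may mention $T$. The model example is a universe
\emph{\`a la} Tarski, in which $T$ decodes an element of $X$ as a type:
\[
  \pi : \Pi a{:}X.\,(T\,a \to X) \to X
  \qquad\qquad
  T\,(\pi\,a\,b) \;\to\; \Pi x{:}T\,a.\;T\,(b\,x).
\]
Dybjer~\cite{Dybjer} formulated the general principle, and Dybjer and
Setzer~\cite{DS} gave it a finite axiomatization by means of a type of
\emph{signatures}. Induction-recursion is a basic feature of Agda. The
question is whether every reduction sequence from a typable term, possibly
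open, is finite. To our knowledge this has not been established for the
general principle, even predicatively. Three lines of work come close.

\medskip
The first is based on \textbf{logical relations}, from
Martin-L\"of~\cite{ML} to their modern forms~\cite{AOV,Coquand}. These proofs
treat fixed collections of type formers, and induction-recursion often appears
in their metatheory. For induction-recursion in the object theory, the
strongest result we know is due to Kov\'acs~\cite{Kovacs}, who proves
canonicity for a predicative hierarchy with indexed inductive-recursive types.
Canonicity concerns closed terms up to judgmental equality, so it does not
bound reduction sequences.

\medskip
The second uses \textbf{set-theoretic models}. Dybjer and Setzer~\cite{DS}
prove consistency by building an inductive-recursive set in transfinitely
many stages, with a Mahlo cardinal to ensure that the process stops. Such a
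model identifies a redex with its contractum, and it says nothing about terms
typed in a context that has no inhabitants.

\medskip
The third combines \textbf{sets with reducibility candidates}. Following
Altenkirch~\cite{Altenkirch}, Melli\`es and Werner~\cite{MW} and
Barras~\cite{Barras}, one attaches to each element of a type a set of terms
that realize it. This accommodates impredicativity, universes and large
eliminations. Candidates have also been applied to certain individually
declared inductive-recursive types by Blanqui~\cite{Blanqui}, in a calculus
that has neither a universe hierarchy nor a type of signatures.

\medskip
We prove \textbf{SN for general induction-recursion together with an
impredicative sort}. Throughout, we work in ZFC with a sequence
$\kappa_0<\kappa_1<\cdots$ of Mahlo cardinals. Recall that $\kappa$ is
\emph{Mahlo} if it is strongly inaccessible and each closed unbounded subset
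of $\kappa$ contains a strongly inaccessible cardinal.

\paragraph{Contributions and organization.}
\textbf{Section~\ref{sec:calculus}} \textbf{presents the $\IR$-calculus},
together with its extension $\IRe$ by $\eta$-rules and proof irrelevance.

\medskip
\textbf{Section~\ref{sec:measure}} \textbf{reduces SN to the existence of a
normal form} in an untyped calculus with memory, in which each step stores its
inputs in wrappers $t\{s\}$. The number $\WW(t)$ of wrappers in that normal
form decreases under ordinary reduction. This measure was introduced by
Barenbaum and Sottile~\cite{BS} for the simply typed $\lambda$-calculus.

\medskip
\textbf{Section~\ref{sec:model}} \textbf{sets up a realizability model} over
the calculus with memory. Since only a normal form is required, the sets of
realizers can be closed under arbitrary conversion.

\medskip
\textbf{Section~\ref{sec:ir}} \textbf{interprets induction-recursion}. The
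main point is that the term naming an inductive-recursive type realizes every
stage of its construction. Soundness for the rest of the theory can therefore
be applied one stage at a time. The outcome is Theorem~\ref{thm:main}:
\textbf{every term typable in $\IRe$ is SN}.

\medskip
\textbf{Section~\ref{sec:checking}} \textbf{derives decidability of type
checking} for $\IR$ (Theorem~\ref{thm:dec}).
\textbf{Section~\ref{sec:conclusion}} discusses the limits of these results
and further related work.

\section{The $\IR$-calculus}
\label{sec:calculus}

This section defines the terms, the typing rules and the reduction relation.
The calculus consists of dependent products and universes, together with a
list of \emph{operators}. The operators for induction-recursion are those of
Dybjer and Setzer~\cite{DS}, arranged in a universe hierarchy as
in~\cite{Kovacs}.

\paragraph{Syntax and typing.}
Terms are given by
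\[
  t,u,A,B ::= x \mid \U_i \mid \Pi x{:}A.\,B \mid \lambda_{x:A.B}\,t
  \mid t \mathbin{@_{x:A.B}} u \mid c(t_1,\dots,t_n),
\]
where $i\geq -1$ and $c$ is an operator of arity $n$. The variable $x$ is
bound in $B$ and in the body of an abstraction. Terms are taken up to renaming
of bound variables. We write $\Prop$ for $\U_{-1}$. We write $\lambda x.t$ and
$t\,u$ when the annotations are determined by the declared types. Let
$i\sqcup j$ be $-1$ if $j=-1$, and $\max(i,j)$ otherwise.

Each operator has a declaration $c(x_1{:}D_1,\dots,x_n{:}D_n):D$. The empty
context is well formed, and $\vdash\Gamma,x{:}A$ holds if $\Gamma\vdash A:\U_i$
and $x$ is fresh. The typing rules are:
\begin{gather*}
\infer{var}{\vdash\Gamma\quad x{:}A\in\Gamma}{\Gamma\vdash x:A}
\quad
\infer{sort}{\vdash\Gamma}{\Gamma\vdash\U_i:\U_{i+1}}
\quad
\infer{prod}{\Gamma\vdash A:\U_i\quad\Gamma,x{:}A\vdash B:\U_j}
  {\Gamma\vdash\Pi x{:}A.B:\U_{i\sqcup j}}
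\\[1ex]
\infer{lam}{\Gamma\vdash A:\U_i\quad\Gamma,x{:}A\vdash B:\U_j\quad
  \Gamma,x{:}A\vdash t:B}{\Gamma\vdash\lambda_{x:A.B}\,t:\Pi x{:}A.B}
\quad
\infer{cum}{\Gamma\vdash A:\U_i}{\Gamma\vdash A:\U_{i+1}}
\\[1ex]
\infer{app}{\Gamma\vdash A:\U_i\quad\Gamma,x{:}A\vdash B:\U_j\quad
  \Gamma\vdash t:\Pi x{:}A.B\quad\Gamma\vdash u:A}
  {\Gamma\vdash t\mathbin{@_{x:A.B}}u:B[x:=u]}
\\[1ex]
\infer{op}{\vdash\Gamma\quad(\Gamma\vdash u_l:D_l[\vec x:=\vec u])_{l\leq n}}
  {\Gamma\vdash c(\vec u):D[\vec x:=\vec u]}
\quad
\infer{conv}{\Gamma\vdash t:A\quad\Gamma\vdash A\equiv B:\U_i}{\Gamma\vdash t:B}
\end{gather*}
For a substitution $\theta$, we write $\Gamma\vdash\theta:\Delta$ if
$\vdash\Gamma$ and $\Gamma\vdash x\theta:A\theta$ for all $x{:}A\in\Delta$.
Judgmental equality $\Gamma\vdash t\equiv u:A$ is generated by the following
rules.
\begin{enumerate}
\item Reflexivity on typable terms, symmetry, transitivity, and the analogues
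of (cum) and (conv).
\item A congruence rule for each of (prod), (lam), (app) and (op). Each premise
$v:C$ becomes $v\equiv v':C$, and the conclusion equates the original term
with the primed one, at the original type.
\item The rule
$(\lambda_{x:A.B}\,t)\mathbin{@_{x:A.B}}u\equiv t[x:=u]:B[x:=u]$, under the
premises of (lam) and $\Gamma\vdash u:A$.
\item For each equation $l=r$ listed below, the rule
$\Gamma\vdash l\theta\equiv r\theta:D\theta$ under the premises
$\Gamma\vdash\theta:\Delta$. Here $\Delta$ lists the variables of $l$ with
their declared types, and $D$ is the type that (op) gives to $l$.
\end{enumerate}
The \emph{$\IRe$-calculus} has three more rules: $t\equiv\lambda x.\,t\,x$ for
$t$ of a $\Pi$-type and $x$ fresh;
$t\equiv\op{pair}(A,B,\op{fst}(A,B,t),\op{snd}(A,B,t))$ for $t:\Sigma(A,B)$;
and $t\equiv u:A$ whenever $t,u:A$ and $A:\Prop$.

\paragraph{Basic data types.}
There is a copy of each operator for each choice of the levels $i,j,k\geq0$
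in its declaration. We leave these indices implicit.
\begin{itemize}
\item \emph{Finite types.} For $n\geq0$ we have $\op N_n:\Prop$ if $n\leq1$,
and $\op N_n:\U_0$ otherwise. The constructors are
$\underline 0,\dots,\underline{n-1}:\op N_n$, and
\begin{gather*}
\op{case}(P:\op N_n\to\U_k,\ (m_l:P\,\underline l)_{l<n},\ z:\op N_n):P\,z,
\qquad
\op{case}(P,\vec m,\underline l)=m_l.
\end{gather*}
\item \emph{Pairs.} With $A:\U_i$, $B:A\to\U_i$ and $z:\Sigma(A,B)$:
\begin{gather*}
\Sigma(A,B):\U_i,\qquad \op{pair}(A,B,a:A,b:B\,a):\Sigma(A,B),\\
\op{fst}(A,B,z):A,\qquad \op{snd}(A,B,z):B\,\op{fst}(A,B,z),\\
\op{fst}(A,B,\op{pair}(A,B,a,b))=a,\qquad
\op{snd}(A,B,\op{pair}(A,B,a,b))=b.
\end{gather*}
\item \emph{Identity.} With $A:\U_i$, $a,b:A$ and
$P:\Pi b{:}A.\,\op{Id}(A,a,b)\to\U_k$:
\begin{gather*}
\op{Id}(A,a,b):\Prop,\qquad \op{refl}(A,a):\op{Id}(A,a,a),\\
\op J(A,a,P,\ m:P\,a\,\op{refl}(A,a),\ b,\ z:\op{Id}(A,a,b)):P\,b\,z,\\
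\op J(A,a,P,m,a,\op{refl}(A,a))=m.
\end{gather*}
\end{itemize}
We use the usual shorthands $\Sigma x{:}A.B$, $A\times B$, $(a,b)$, $z.1$ and
$z.2$.

\paragraph{Signatures.}
Let $i<j$ and $O:\U_j$. A signature describes a type in $\U_i$ with a decoding
function into $O$. In particular, $O$ may be $\U_i$ itself. The type
$\Sig(O):\U_j$ has three constructors:
\[
\iota(O,\,o:O),\qquad
\sigma(O,\,A:\U_i,\,R:A\to\Sig(O)),\qquad
\delta(O,\,A:\U_i,\,R:(A\to O)\to\Sig(O)).
\]
The first ends a signature and gives the decoded value. The second adds a
field of type $A$. The third adds an $A$-indexed family of recursive fields,
on whose decodings the rest of the signature may depend. The eliminator is
$\op{rec}(O,P,m_\iota,m_\sigma,m_\delta,S:\Sig(O)):P\,S$, where
$P:\Sig(O)\to\U_k$ and
\begin{align*}
m_\iota&:\Pi o.\,P\,\iota(O,o),&
\op{rec}(O,P,\vec m,\iota(O,o))&=m_\iota\,o,\\
m_c&:\Pi A\,R.\,(\Pi a.\,P\,(R\,a))\to P\,c(O,A,R),&
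\op{rec}(O,P,\vec m,c(O,A,R))&=m_c\,A\,R\,L,
\end{align*}
for $c\in\{\sigma,\delta\}$, with $L:=\lambda a.\,\op{rec}(O,P,\vec m,R\,a)$.

Take variables $S:\Sig(O)$, $X:\U_i$, $T:X\to O$, $P:X\to\U_k$ with $k\geq i$,
and $h:\Pi y{:}X.\,P\,y$. Using $\op{rec}$ on $S$, we define four open terms
\[
E(S):\U_i,\qquad F(S,x):O,\qquad H(S,x):\U_k,\qquad M(S,x):H(S,x),
\]
where $x:E(S)$. They give, in this order, the type of constructor arguments,
the decoded value, the type of induction hypotheses, and the tuple of
recursive calls. Put $T\circ f:=\lambda a.\,T\,(f\,a)$. The defining clauses
are:
\[
\begin{array}{c|c|c|c}
S&\iota(O,o)&\sigma(O,A,R)&\delta(O,A,R)\\\hline
E(S)&\op N_1&\Sigma a{:}A.\,E(R\,a)&\Sigma f{:}A\to X.\,E(R\,(T\circ f))\\
F(S,x)&o&F(S',x.2)&F(S',x.2)\\
H(S,x)&\op N_1&H(S',x.2)&(\Pi a{:}A.\,P\,(x.1\,a))\times H(S',x.2)\\
M(S,x)&\underline0&M(S',x.2)&(\lambda a.\,h\,(x.1\,a),\ M(S',x.2))
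\end{array}
\]
Here $S'$ is $R\,(x.1)$ in the column for $\sigma$, and $R\,(T\circ x.1)$ in
the column for $\delta$. We denote substitution instances of these four terms
by $E(S,X,T)$, $F(S,X,T,x)$, $H(S,X,T,P,x)$ and $M(S,X,T,P,h,x)$, leaving $O$
implicit.

\paragraph{Inductive-recursive types.}
Let $O:\U_j$ and $S:\Sig(O)$. Abbreviate $\mu:=\mu(O,S)$ and
$D:=\lambda y.\,\op{dec}(O,S,y)$. The remaining operators are
\begin{gather*}
\mu(O,S):\U_i,\qquad \op{dec}(O,S,y:\mu):O,\qquad
\op{in}(O,S,x:E(S,\mu,D)):\mu,\\
\op{elim}(O,S,P,m,y:\mu):P\,y,
\end{gather*}
where $P:\mu\to\U_k$ with $k\geq i$, and
$m:\Pi x{:}E(S,\mu,D).\,H(S,\mu,D,P,x)\to P\,\op{in}(O,S,x)$. Their equations
are
\begin{align*}
\op{dec}(O,S,\op{in}(O,S,x))&=F(S,\mu,D,x),\\
\op{elim}(O,S,P,m,\op{in}(O,S,x))&=
  m\;x\;M(S,\mu,D,P,\lambda y.\,\op{elim}(O,S,P,m,y),x).
\end{align*}
Read in order, each declaration of this section is well formed, and the
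right-hand side of each equation has the type of its left-hand side.

\begin{example}
Take $i=0$ and $O=\U_0$, and omit the argument $O$. The constructor $\pi$ of
the introduction has signature
\[
\delta(\op N_1,\ \lambda A.\,\delta(A\,\underline0,\ \lambda B.\,
  \iota(\Pi x{:}A\,\underline0.\,B\,x))).
\]
Several constructors are combined using $\sigma(\op N_n,-)$ and $\op{case}$.
For instance, adding $\iota(\Prop)$ gives a universe with a code for the
impredicative sort. With $O=\op N_1$, the signature
$\sigma(A,\lambda a.\,\delta(B\,a,\lambda g.\,\iota(\underline0)))$ describes a
type of well-founded trees.
\end{example}

\paragraph{Reduction.}
The \emph{destructors} are $\op{case}$, $\op{fst}$, $\op{snd}$, $\op J$,
$\op{rec}$, $\op{dec}$ and $\op{elim}$. An \emph{introduction} is an
abstraction or a term headed by a constructor, that is, by $\underline l$,
$\op{pair}$, $\op{refl}$, $\iota$, $\sigma$, $\delta$ or $\op{in}$. A
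\emph{frame} $\fr$ has one of two forms:
\begin{itemize}
\item $\Box\mathbin{@_{x:A.B}}u$, whose \emph{side terms} are $\Pi x{:}A.B$
and $u$;
\item $d(\vec u,\Box)$ with $d$ a destructor, whose side terms are $\vec u$.
\end{itemize}

\begin{definition}[Reduction]
Contraction $\fr[v]\mapsto r$, where $v$ is an introduction, consists of
\[
(\lambda_{x:A.B}\,t)\mathbin{@_{x:A'.B'}}u\ \mapsto\ t[x:=u]
\]
and of all instances of the equations above, made left-linear by replacing
each occurrence of a variable in a left-hand side, other than its first, by a
fresh variable. Reduction $\to$ is contraction at any position, annotations
included.
\end{definition}

Reduction is thus defined on all terms, and it never compares annotations.

\section{The $\WW$-measure}
\label{sec:measure}

We now extend the syntax by \emph{wrappers} $t\{s\}$, read as $t$ with $s$
kept in memory. We \textbf{define the measure} on terms that have a normal
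form in the extended calculus, and \textbf{show that it decreases}
(Proposition~\ref{prop:measure}). Typing plays no role here.

\begin{definition}[Reduction with memory]
The relation $\tom$ is the closure under arbitrary contexts of
\[
\fr[v]\ \tom\ r\{v\}\{w_1\}\cdots\{w_n\}
\qquad\qquad
\fr[t\{s\}]\ \tom\ \fr[t]\{s\},
\]
where, in the first rule, $\fr[v]\mapsto r$ and $w_1,\dots,w_n$ are the side
terms of $\fr$. The second rule is called \emph{floating}.
\end{definition}

Both $\to$ and $\tom$ are left-linear combinatory reduction systems. Their
rules do not overlap: a left-hand side is a frame around an introduction or a
wrapper, and neither of these is the root of a left-hand side. Left-linear
non-overlapping combinatory reduction systems are confluent~\cite{Klop,KOR},
so both relations are confluent.

Let $\NN$ be the set of terms that have a $\tom$-normal form. By confluence,
this normal form $\nf(t)$ is unique, and $\NN$ is closed under
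$\tom$-conversion. A term whose root is neither an application nor a
destructor belongs to $\NN$ exactly when its immediate subterms do.

\begin{definition}
For $t\in\NN$, let $\WW(t)$ be the number of wrappers in $\nf(t)$.
\end{definition}

\begin{example}
Let all annotations be $x{:}X.X$, where $X$ is a variable. Then
$(\lambda x.y)\,((\lambda x.x)\,z)$ has normal form
$y\{\lambda x.y\}\{X\to X\}\{z\{\lambda x.x\}\{X\to X\}\{z\}\}$, so its
measure is $6$. Its two one-step reducts, $(\lambda x.y)\,z$ and $y$, have
measures $3$ and $0$.
\end{example}

The next proof adapts the argument by forgetful reduction of~\cite{BS}.

\begin{proposition}
\label{prop:measure}
If $t\in\NN$ contains no wrappers and $t\to u$, then $u\in\NN$ and
$\WW(t)>\WW(u)$.
\end{proposition}
\begin{proof}
Contracting the same redex with memory gives $t\tom s$, where $s$ is $u$ with
at least one wrapper inserted. Colour these wrappers red, and reduce $s$ to
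$\nf(s)=\nf(t)$. Along the way, copies of a wrapper keep its colour and newly
created wrappers are black. Let $\varepsilon$ delete all red wrappers, with
their contents. It commutes with substitution. We make three observations.
\begin{enumerate}
\item If $p\tom q$, then $\varepsilon(p)\tom\varepsilon(q)$ or
$\varepsilon(p)=\varepsilon(q)$. Equality holds if the step floats a red
wrapper or occurs in the contents of one. Otherwise the same rule applies to
$\varepsilon(p)$.
\item If $p\tom q$ and $p$ contains a red wrapper, then so does $q$, because
both rules retain all the components of the redex.
\item If $p$ is normal, so is $\varepsilon(p)$. Indeed, no frame in $p$ has a
wrapper at the root of its hole, so $\varepsilon$ does not change the symbol
in that position.
\end{enumerate}
Since $\varepsilon(s)=u$, the first and third observations give
$\nf(u)=\varepsilon(\nf(t))$. By the second, this term has fewer wrappers than
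$\nf(t)$.
\end{proof}

\section{Realizability with memory}
\label{sec:model}

It remains to show that typable terms belong to $\NN$. This section builds a
model of products and universes, and \textbf{reduces the problem to a
condition on each operator} (Proposition~\ref{prop:sound}). The shape of the
model is that of~\cite{Altenkirch,MW,Barras}. From Barras we take the device
of placing the empty set in every type, and from Aczel~\cite{Aczel} the
encoding of functions.

\paragraph{Candidates.}
A frame is \emph{good} if its side terms are in $\NN$. A \emph{neutral} term
is a variable, or a good frame around a neutral term. By induction, a neutral
term has a normal form, which is again neutral.

\begin{definition}
A \emph{candidate} is a set $C\subseteq\NN$ that is closed under
$\tom$-conversion, contains the neutral terms, and contains $t\{s\}$ whenever
$t\in C$ and $s\in\NN$.
\end{definition}

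The set $\NN$ is a candidate, and candidates are closed under nonempty
intersections. So each $G\subseteq\NN$ is contained in a least candidate
$\cl(G)$.

\begin{lemma}
\label{lem:frame}
Let $C$ be a candidate and $\fr$ a good frame.
\begin{enumerate}
\item The set $\fr^{-1}C:=\{t\in\NN\mid\fr[t]\in C\}$ is a candidate.
\item Let $G\subseteq\NN$ be a possibly empty set of introductions. If
$\fr[v]$ contracts to an element of $C$ for every $v\in G$, then $\fr[t]\in C$
for every $t\in\cl(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, conversion is a congruence, and $\fr[n]$ is neutral when
$n$ is. Closure under wrappers follows from $\fr[t\{s\}]\tom\fr[t]\{s\}$. For
the second, if $v\in G$ and $\fr[v]\mapsto r$, then
$\fr[v]\tom r\{v\}\{w_1\}\cdots\{w_n\}\in C$. Hence $G\subseteq\fr^{-1}C$, and
the first item applies.
\end{proof}

\paragraph{Semantic types.}
We regard terms as hereditarily finite sets.

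\begin{definition}
A \emph{semantic type} is a function $\bs A$ whose domain $|\bs A|$ contains
$\ee$ and whose values are candidates. If a set $\bs A$ is not a semantic
type, we put $|\bs A|:=\{\ee\}$ and $\bs A(\ee):=\NN$. We say that $t$
\emph{realizes} $a$, and write $t\Vdash a:\bs A$, if $a\in|\bs A|$ and
$t\in\bs A(a)$.
\end{definition}

In particular, a variable realizes every element. For semantic types,
$\bs A\subseteq\bs A'$ means that each element of $\bs A$ is an element of
$\bs A'$ with exactly the same realizers.

For a function $g$ and sets $f,a$, put
\[
\lam(g):=\{(a,y)\mid a\in\mathrm{dom}(g),\ y\in g(a)\},
\qquad
f\cdot a:=\{y\mid(a,y)\in f\}.
\]
Then $\lam(g)\cdot a=g(a)$ on the domain of $g$. Also $\ee\cdot a=\ee$, and
$\lam(g)=\ee$ if $g$ is constantly $\ee$.

Given $\bs A$ and a family $(\bs B_a)_{a\in|\bs A|}$, the elements of
$\bs\Pi(\bs A,\bs B)$ are the sets $\lam(g)$ with
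$g\in\prod_{a\in|\bs A|}|\bs B_a|$. A term $t\in\NN$ realizes such an element
$f$ if
\[
t\mathbin{@_{x:A.B}}s\ \Vdash\ f\cdot a:\bs B_a
\qquad\text{for all $s\Vdash a:\bs A$ and all $A,B\in\NN$.}
\]
This is a semantic type by Lemma~\ref{lem:frame}(1). We write $\bs A\to\bs X$
when the family is constant. It follows from the definition that
\begin{equation}
\label{eq:mono}
\bs X\subseteq\bs X'\quad\text{implies}\quad
(\bs A\to\bs X)\subseteq(\bs A\to\bs X').
\end{equation}

\begin{lemma}[Abstraction]
\label{lem:abs}
Let $A,B\in\NN$ and let $g$ be a function on $|\bs A|$. If
$t[x:=s]\Vdash g(a):\bs B_a$ for all $s\Vdash a:\bs A$, then
$\lambda_{x:A.B}\,t\Vdash\lam(g):\bs\Pi(\bs A,\bs B)$.
\end{lemma}
\begin{proof}
Taking $s=x$ shows that $g(a)\in|\bs B_a|$ for every $a$. Since
$\ee\in|\bs A|$, it also shows that $t\in\NN$. So the abstraction is in $\NN$,
and we apply Lemma~\ref{lem:frame}(2) to its singleton.
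\end{proof}

For $i\geq0$, the elements of the universe $\bs U_i$ are $\ee$ and the
semantic types in $V_{\kappa_i}$. The elements of $\bs U_{-1}$ are $\ee$ and
the semantic types with domain $\{\ee\}$. In both cases \emph{every term of
$\NN$ realizes every element}. We have $\bs U_i\in|\bs U_{i+1}|$ and
$\bs U_i\subseteq\bs U_{i+1}$. Moreover,
\begin{equation}
\label{eq:prod}
\bs A\in|\bs U_i|\ \text{ and }\ \bs B_a\in|\bs U_j|\text{ for all $a$}
\quad\text{imply}\quad\bs\Pi(\bs A,\bs B)\in|\bs U_{i\sqcup j}|.
\end{equation}
For $j\geq0$ this holds by inaccessibility. For $j=-1$ it holds because the
only element of the product is then $\ee$.

\paragraph{Interpretation.}
To each $n$-ary operator $c$ we shall assign an operation $\sem c$ on
$n$-tuples of sets, with value $\ee$ wherever we do not specify it. If $\rho$
maps variables to sets, every term without wrappers then has a denotation:
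\begin{gather*}
\sem x_\rho=\rho(x),\qquad\sem{\U_i}_\rho=\bs U_i,\qquad
\sem{t\mathbin{@_{x:A.B}}u}_\rho=\sem t_\rho\cdot\sem u_\rho,\qquad
\sem{c(\vec u)}_\rho=\sem c(\sem{\vec u}_\rho),\\
\sem{\Pi x{:}A.B}_\rho=\bs\Pi(\sem A_\rho,\,a\mapsto\sem B_{\rho,x:=a}),\qquad
\sem{\lambda_{x:A.B}\,t}_\rho=\lam(a\mapsto\sem t_{\rho,x:=a}),
\end{gather*}
where $a$ ranges over $|\sem A_\rho|$. By induction on $t$,
\begin{equation}
\label{eq:subst}
\sem{t[\vec x:=\vec u]}_\rho=\sem t_{\rho,\vec x:=\sem{\vec u}_\rho}.
\end{equation}
Let $\gamma$ be a substitution by terms that may contain wrappers. We write
$(\rho,\gamma)\models\Gamma$ if $x\gamma\Vdash\rho(x):\sem A_\rho$ for all
$x{:}A\in\Gamma$.

\begin{definition}
An operator $c(\Delta):D$ with variables $\vec x$ is \emph{adequate} if
$c(\vec x)\gamma\Vdash\sem{c(\vec x)}_\rho:\sem D_\rho$ for all
$(\rho,\gamma)\models\Delta$. An equation $l=r$ with context $\Delta$ is
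\emph{valid} if $\sem l_\rho=\sem r_\rho$ for all
$(\rho,\gamma)\models\Delta$. We count the $\eta$-rule for pairs among the
equations.
\end{definition}

\begin{proposition}[Soundness]
\label{prop:sound}
Consider a derivation in $\IRe$ that uses only adequate operators and valid
equations, and let $(\rho,\gamma)\models\Gamma$.
\begin{enumerate}
\item If it concludes $\Gamma\vdash t:A$, then
$t\gamma\Vdash\sem t_\rho:\sem A_\rho$.
\item If it concludes $\Gamma\vdash t\equiv u:A$, then
$\sem t_\rho=\sem u_\rho$.
\end{enumerate}
\end{proposition}
\begin{proof}
By induction on the derivation. The cases are given in
Appendix~\ref{app:sound}.
\end{proof}

\section{Realizing induction-recursion}
\label{sec:ir}

We go through the operators in order and \textbf{show that they are adequate}
and that their equations are valid. Soundness is available at each point for
the operators already treated. The section ends with the \textbf{main theorem}.

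All data types follow one pattern. The \emph{parameters} of a constructor are
those of its arguments that occur in its result type. Its other arguments are
its \emph{fields}. If an element is obtained by applying the constructor $c$
to fields $\vec a$, its set of realizers is
\[
\cl\{\,c(\vec p,\vec s)\mid\vec p\in\NN,\ \vec s\text{ realize }\vec a\,\}.
\]
We call the displayed terms its \emph{generators}. If $\ee$ is not obtained
from a constructor, we add it as an element with no generators. This makes the
constructors adequate. A type former is adequate as soon as its value lies in
the declared universe. For a destructor, Lemma~\ref{lem:frame}(2) leaves only
the contracta of the generators to be examined. On an element without
generators, a destructor takes the value $\ee$, which belongs to every type,
and there is nothing to examine.

\paragraph{Basic data types.}
The constructor $\underline l$ denotes the ordinal $l$, so that
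$|\sem{\op N_n}|=\{0,\dots,n-1\}\cup\{\ee\}$. As $0=\ee$, this type lies in
$|\bs U_{-1}|$ for $n\leq1$. The destructor $\op{case}$ selects the $l$-th
branch.

The constructor $\op{pair}$ denotes
$\langle a,b\rangle:=(\{0\}\times a)\cup(\{1\}\times b)$. This pairing is
injective and $\langle\ee,\ee\rangle=\ee$. The elements of a $\Sigma$-type are
therefore exactly the pairs, and $\op{fst}$ and $\op{snd}$ denote the
projections. In particular, the $\eta$-rule for pairs is valid.

The type $\sem{\op{Id}}(\bs A,a,b)$ has $\ee$ as its only element. If $a=b$,
this element is the value of $\op{refl}$, and $\op J$ returns its method. If
$a\neq b$, it has no generators.

In all three cases, the contractum of a generator is a field or a method,
which realizes the required element by assumption. The equations hold by
definition.

\paragraph{Signatures.}
Fix $\bs O\in|\bs U_j|$. Let $\bs{Sig}_0$ have only the element $\ee$, without
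generators, and take unions at limit ordinals. The elements of
$\bs{Sig}_{\alpha+1}$ are $\ee$ and the following values of $\iota$, $\sigma$
and $\delta$, where $\bs A\in|\bs U_i|$:
\begin{gather*}
(0,o)\ \text{ for }o\in|\bs O|,\qquad
(1,\bs A,\bs R)\ \text{ for }\bs R\in|\bs A\to\bs{Sig}_\alpha|,\\
(2,\bs A,\bs R)\ \text{ for }\bs R\in|(\bs A\to\bs O)\to\bs{Sig}_\alpha|.
\end{gather*}
The sequence increases by~\eqref{eq:mono}. Since $i<j$, some infinite regular
cardinal $\nu<\kappa_j$ exceeds the cardinalities of all the sets $|\bs A|$
and $|\bs A\to\bs O|$. By regularity the sequence is constant from $\nu$ on.
We put $\sem{\Sig}(\bs O):=\bs{Sig}_\nu\in V_{\kappa_j}$ and call its elements
\emph{semantic signatures}. The children $\bs R\cdot a$ of a semantic
signature appear at earlier stages, which justifies induction on signatures.

Let $O,P,\vec m$ realize $\bs O,\bs P,\vec{\bs m}$. The value $r(\bs S)$ of
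$\op{rec}$ is defined by
\[
r(\ee)=\ee,\qquad r(0,o)=\bs m_\iota\cdot o,\qquad
r(1,\bs A,\bs R)=\bs m_\sigma\cdot\bs A\cdot\bs R\cdot
  \lam(a\mapsto r(\bs R\cdot a)),
\]
and likewise for $(2,\bs A,\bs R)$ with $\bs m_\delta$. The equations are then
valid.

We show by induction on $\bs S$ that
$\op{rec}(O,P,\vec m,t)\Vdash r(\bs S):\bs P\cdot\bs S$ whenever $t$ realizes
$\bs S$. The annotations in the right-hand sides of the equations are typable
without $\op{rec}$, so their instances are in $\NN$ by soundness. For a
generator $\sigma(p,A,R)$, the induction hypothesis and Lemma~\ref{lem:abs}
show that $L=\lambda a.\,\op{rec}(O,P,\vec m,R\,a)$ realizes
$\lam(a\mapsto r(\bs R\cdot a))$. Hence the contractum $m_\sigma\,A\,R\,L$
realizes $r(\bs S)$. The case of $\delta$ is the same, and that of $\iota$
needs no induction hypothesis.

Soundness now applies to the four open terms $E,F,H,M$. We write
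$\bs E,\bs F,\bs H,\bs M$ for their denotations, as functions of their
variables. These functions obey the table of Section~\ref{sec:calculus},
because its clauses are judgmental equalities. At the signature $\ee$, all
four have the value $\ee$.

\paragraph{Construction by stages.}
Keep $\bs O$ fixed and let $\kappa:=\kappa_i$. A \emph{family} is a pair
$\mathcal X=(\bs X,\bs T)$, where $\bs X\in V_\kappa$ is a semantic type and
$\bs T\in|\bs X\to\bs O|$. We write $(\bs X,\bs T)\sqsubseteq(\bs X',\bs T')$
if $\bs X\subseteq\bs X'$ and $\bs T\cdot y=\bs T'\cdot y$ for all
$y\in|\bs X|$. Thus an extension may add elements, but it changes neither the
decoding nor the realizers of an existing one.

\begin{lemma}[Monotonicity]
\label{lem:mono}
Let $\mathcal X=(\bs X,\bs T)\sqsubseteq\mathcal X'=(\bs X',\bs T')$, let
$\bs S$ be a semantic signature, and let $x\in|\bs E(\bs S,\mathcal X)|$.
\begin{enumerate}
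\item The element $x$ belongs to $|\bs E(\bs S,\mathcal X')|$, with the same
realizers, and $\bs F(\bs S,\mathcal X,x)=\bs F(\bs S,\mathcal X',x)$.
\item Let $\bs P,\bs h$ and $\bs P',\bs h'$ be values of the declared types
for the variables $P,h$, over $\bs X$ and $\bs X'$ respectively. If they agree
on $|\bs X|$, then
\[
\bs H(\bs S,\mathcal X,\bs P,x)=\bs H(\bs S,\mathcal X',\bs P',x),\qquad
\bs M(\bs S,\mathcal X,\bs P,\bs h,x)=\bs M(\bs S,\mathcal X',\bs P',\bs h',x).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $\bs S$. For $\ee$ and $(0,o)$, nothing depends on the family.
For $(1,\bs A,\bs R)$ we have $x=\langle a,x'\rangle$, and the induction
hypothesis applies to $\bs R\cdot a$ and $x'$.

For $(2,\bs A,\bs R)$ we have $x=\langle f,x'\rangle$ with
$f\in|\bs A\to\bs X|$. By~\eqref{eq:mono}, $f$ is an element of
$\bs A\to\bs X'$ with the same realizers. Its values lie in $|\bs X|$, so
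composing it with $\bs T,\bs P,\bs h$ gives the same results as composing it
with $\bs T',\bs P',\bs h'$. In particular, both families select the same
child $\bs R\cdot(\bs T\circ f)$. The induction hypothesis for this child and
$x'$ gives all the claims.
\end{proof}

Fix a semantic signature $\bs S$. Given a family $\mathcal X$, the family
$\Phi(\mathcal X)$ has the following elements:
\begin{itemize}
\item $\ee$, which has no generators and decodes to $\ee$;
\item $(0,x)$ for each $x\in|\bs E(\bs S,\mathcal X)|$, which decodes to
$\bs F(\bs S,\mathcal X,x)$. Its generators are the terms $\op{in}(p,q,w)$
with $p,q\in\NN$ and $w\Vdash x:\bs E(\bs S,\mathcal X)$.
\end{itemize}
This is a family by soundness for $E$ and $F$, and $\Phi$ is monotone by
Lemma~\ref{lem:mono}. Let $\mathcal X_0$ contain only the first of these
elements, let $\mathcal X_{\alpha+1}:=\Phi(\mathcal X_\alpha)$, and take
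componentwise unions at limits. Since $\kappa$ is inaccessible, we obtain an
increasing sequence of families
$\mathcal X_\alpha=(\bs X_\alpha,\bs T_\alpha)$ for $\alpha<\kappa$.

New elements bring new decodings, and these may give constructors of ever
larger arity. The following lemma is Dybjer and Setzer's use of the Mahlo
property~\cite{DS}, carried over to families with realizers.

\begin{lemma}[Closure]
\label{lem:closure}
There is $\xi<\kappa$ such that $\Phi(\mathcal X_\xi)=\mathcal X_\xi$.
\end{lemma}
\begin{proof}
For $\alpha<\kappa$, define a bound on arities by recursion on signatures.
Put $b_\alpha(\ee)=b_\alpha(0,o)=0$ and
\begin{align*}
b_\alpha(1,\bs A,\bs R)&=\sup_{a\in|\bs A|}b_\alpha(\bs R\cdot a),\\
b_\alpha(2,\bs A,\bs R)&=\max\Bigl(\mathrm{card}\,|\bs A|,\
 \sup_{f\in|\bs A\to\bs X_\alpha|}
 b_\alpha(\bs R\cdot(\bs T_\alpha\circ f))\Bigr).
\end{align*}
Each supremum has fewer than $\kappa$ terms, so all values are below $\kappa$.
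The limit ordinals $\xi<\kappa$ such that $b_\alpha(\bs S)<\xi$ for all
$\alpha<\xi$ form a closed unbounded set. Choose an inaccessible $\xi$ in it.

Call a signature $\bs S'$ \emph{small} if $b_\alpha(\bs S')<\xi$ for all
sufficiently large $\alpha<\xi$. We claim that, if $\bs S'$ is small, each
$x\in|\bs E(\bs S',\mathcal X_\xi)|$ lies in
$|\bs E(\bs S',\mathcal X_\alpha)|$ for some $\alpha<\xi$. We argue by
induction on $\bs S'$. The cases $\ee$ and $(0,o)$ are immediate. For
$(1,\bs A,\bs R)$, all the children are small and the induction hypothesis
applies.

For $(2,\bs A,\bs R)$, let $x=\langle f,x'\rangle$. As
$\mathrm{card}\,|\bs A|<\xi$ and $\xi$ is regular, we have
$f\in|\bs A\to\bs X_\beta|$ for some $\beta<\xi$. The child
$\bs S'':=\bs R\cdot(\bs T_\alpha\circ f)$ is the same for all
$\beta\leq\alpha\leq\xi$, and $b_\alpha(\bs S'')\leq b_\alpha(\bs S')$ for
these $\alpha$. So $\bs S''$ is small, and
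$x'\in|\bs E(\bs S'',\mathcal X_\alpha)|$ for some $\alpha<\xi$. By
Lemma~\ref{lem:mono} we may take $\alpha\geq\beta$, which proves the claim.

Since $\bs S$ is small, every element of $\Phi(\mathcal X_\xi)$ already
belongs to $\mathcal X_\xi$. Together with
$\mathcal X_\xi\sqsubseteq\Phi(\mathcal X_\xi)$, this gives equality.
\end{proof}

We put
\[
\sem\mu(\bs O,\bs S):=\bs X_\xi,\qquad
\sem{\op{dec}}(\bs O,\bs S,y):=\bs T_\xi\cdot y,\qquad
\sem{\op{in}}(\bs O,\bs S,x):=(0,x).
\]
The term $D=\lambda y.\,\op{dec}(O,S,y)$ then denotes $\bs T_\xi$. By
Lemma~\ref{lem:closure}, $\mu$ and $\op{in}$ are adequate and the equation for
$\op{dec}$ is valid.

\paragraph{The two destructors.}
There is an apparent circularity. The contractum $F(S,\mu,D,w)$ passes the
whole decoding function $D$ to a term computed from an arbitrary realizer $S$.
Applying soundness at the type $\bs X_\xi$ would require the very adequacy of
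$\op{dec}$ that we want to prove. But $X$ is a variable of the open term $F$,
and the term $\mu$ realizes every element of $\bs U_i$. We may therefore keep
the contractum unchanged and interpret $X$ as an earlier stage $\bs X_\alpha$.

\begin{proposition}
\label{prop:dec}
The operator $\op{dec}$ is adequate.
\end{proposition}
\begin{proof}
Let $O,S$ realize $\bs O,\bs S$, and let $\mu$ and $D$ be the corresponding
terms. We prove by induction on $\alpha\leq\xi$ that
\[
t\Vdash y:\bs X_\alpha\quad\text{implies}\quad
\op{dec}(O,S,t)\Vdash\bs T_\alpha\cdot y:\bs O.
\]
The annotations of $D$ are $\mu$ and $O$, which are in $\NN$. So by
Lemma~\ref{lem:abs} the statement for $\alpha$ yields
\begin{equation}
\label{eq:D}
D\Vdash\bs T_\alpha:\bs X_\alpha\to\bs O.
\end{equation}
The element $\ee$ has no generators, and limit stages add no elements. It
remains to consider $y=(0,x)$ at stage $\alpha+1$, and a generator
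$\op{in}(p,q,w)$ with $w\Vdash x:\bs E(\bs S,\mathcal X_\alpha)$. Give the
variables of $F$ the following values and realizers:
\[
\begin{array}{c|ccccc}
\text{variable}&O&S&X&T&x\\\hline
\rho&\bs O&\bs S&\bs X_\alpha&\bs T_\alpha&x\\
\gamma&O&S&\mu&D&w
\end{array}
\]
We have $\mu\Vdash\bs X_\alpha:\bs U_i$ because $\mu\in\NN$, and \eqref{eq:D}
holds by the induction hypothesis. Thus $(\rho,\gamma)$ satisfies the context
of $F$. By soundness,
$F(S,\mu,D,w)\Vdash\bs F(\bs S,\mathcal X_\alpha,x):\bs O$. This term is the
contractum and this value is $\bs T_{\alpha+1}\cdot y$, so
Lemma~\ref{lem:frame}(2) concludes.
\end{proof}

\begin{proposition}
The operator $\op{elim}$ has an adequate interpretation for which its equation
is valid.
\end{proposition}
\begin{proof}
Let $O,S,P,m$ realize $\bs O,\bs S,\bs P,\bs m$. We define the value $e(y)$ of
$\op{elim}$ by recursion on the stage at which $y$ appears. Put $e(\ee):=\ee$.
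If $(0,x)$ first appears at stage $\alpha+1$, put
\[
e(0,x):=\bs m\cdot x\cdot
  \bs M(\bs S,\mathcal X_\alpha,\bs P_\alpha,\bs e_\alpha,x),
\]
where $\bs P_\alpha:=\lam(y\mapsto\bs P\cdot y)$ and
$\bs e_\alpha:=\lam(y\mapsto e(y))$, with $y$ ranging over $|\bs X_\alpha|$.
We prove by induction on $\alpha\leq\xi$ that
\[
t\Vdash y:\bs X_\alpha\quad\text{implies}\quad
\op{elim}(O,S,P,m,t)\Vdash e(y):\bs P\cdot y.
\]
As before, it suffices to consider an element $(0,x)$ that first appears at
stage $\alpha+1$, and a generator $\op{in}(p,q,w)$. Let
$L:=\lambda y.\,\op{elim}(O,S,P,m,y)$. The contractum is
$m\;w\;M(S,\mu,D,P,L,w)$. The annotations of $L$ and of the two outer
applications are instances of terms typable without $\op{elim}$, so they are
in $\NN$ by soundness.

Since $\bs X_\alpha\subseteq\bs X_\xi$, we have
$P\Vdash\bs P_\alpha:\bs X_\alpha\to\bs U_k$. By the induction hypothesis and
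Lemma~\ref{lem:abs},
$L\Vdash\bs e_\alpha:\bs\Pi(\bs X_\alpha,\,y\mapsto\bs P_\alpha\cdot y)$. Add
these two entries to the table in the proof of Proposition~\ref{prop:dec}.
Soundness for $M$ gives
\[
M(S,\mu,D,P,L,w)\ \Vdash\
\bs M(\bs S,\mathcal X_\alpha,\bs P_\alpha,\bs e_\alpha,x):
\bs H(\bs S,\mathcal X_\alpha,\bs P_\alpha,x).
\]
By Lemma~\ref{lem:mono}, this type equals
$\bs H(\bs S,\mathcal X_\xi,\bs P,x)$, and
$w\Vdash x:\bs E(\bs S,\mathcal X_\xi)$. These are the two argument types of
$\bs m$. Hence the contractum realizes $e(0,x)$ in $\bs P\cdot(0,x)$, which
completes the induction.

Finally, $\lambda y.\,\op{elim}(O,S,P,m,y)$ denotes $\bs e_\xi$. By
Lemma~\ref{lem:mono}, the definition of $e(0,x)$ is unchanged if $\alpha$ is
replaced by $\xi$. This is the validity of the equation.
\end{proof}

All operators are now adequate and all equations valid, so we can conclude.

\begin{theorem}
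\label{thm:main}
Let $\Gamma\vdash t:A$ in $\IRe$. Then $\WW$ is defined on $t$ and all its
reducts, and it strictly decreases at each step. In particular $t$ is strongly
normalizing, and no reduction from $t$ has more than $\WW(t)$ steps.
\end{theorem}
\begin{proof}
Let $\rho$ map every variable to $\ee$, and let $\gamma$ be the identity.
Every type contains $\ee$ and every candidate contains the variables, so
$(\rho,\gamma)\models\Gamma$. By Proposition~\ref{prop:sound}, $t\in\NN$. Now
apply Proposition~\ref{prop:measure} along the reduction.
\end{proof}

\section{Type checking}
\label{sec:checking}

In this section all judgments are those of $\IR$. We \textbf{show that typable
terms are judgmentally equal to their normal forms}, and then
\textbf{decide both judgments}. The use of full annotations to pass from
normalization to typed conversion goes back to Melli\`es and Werner~\cite{MW}.

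We write $t{\downarrow}$ for the $\to$-normal form of $t$, and $\approx$ for
untyped $\to$-conversion. Let $A\preceq B$ mean that either $A\approx B$, or
$A\approx\U_i$ and $B\approx\U_j$ with $i\leq j$. By confluence, $\preceq$ is
transitive.

\begin{lemma}
\label{lem:basic}
\leavevmode
\begin{enumerate}
\item If $\Gamma\vdash t\equiv u:A$, then $t\approx u$, $\Gamma\vdash t:A$ and
$\Gamma\vdash u:A$.
\item If $\Gamma\vdash t:A$, then $\Gamma\vdash A:\U_i$ for some $i$.
\item If $\Gamma\vdash t:A$, then the rule for the root symbol of $t$ derives
$\Gamma\vdash t:A_0$ for some $A_0\preceq A$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:basic}.
\end{proof}

\begin{proposition}
\label{prop:nf}
If $\Gamma\vdash t:A$, then $\Gamma\vdash t\equiv t{\downarrow}:A$.
\end{proposition}
\begin{proof}
Call a step \emph{innermost} if all proper subterms of its redex are normal.
By Theorem~\ref{thm:main}, innermost steps lead from $t$ to $t{\downarrow}$.
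By Lemma~\ref{lem:basic}(1), it suffices to prove $\Gamma\vdash t\equiv u:A$
for one innermost step $t\to u$. We use induction on the typing derivation.
The rules (cum) and (conv) have counterparts for equality, and a step below
the root is handled by a congruence rule. Two cases remain.

Let $t=(\lambda_{x:B.C}\,b)\mathbin{@_{x:B'.C'}}a$. By
Lemma~\ref{lem:basic}(3), the premises of (lam) hold and
$\Pi x{:}B.C\preceq\Pi x{:}B'.C'$. Both products are normal, so they are
identical by confluence. Hence the typed $\beta$-rule applies.

Let $t=d(\vec u,c(\vec v))$. By Lemma~\ref{lem:basic}(3), the arguments
$\vec v$ have their declared types, and the result type of $c(\vec v)$ is
$\preceq$ the type that $d$ requires of its last argument. These two types
consist of the same type former applied to terms among $\vec v$ and $\vec u$,
respectively. They are therefore normal, and so identical. Thus the terms at
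the repeated variables of the corresponding equation coincide, and $t$ is a
well-typed instance of its left-hand side.
\end{proof}

\begin{theorem}
\label{thm:dec}
In $\IR$, the judgments $\Gamma\vdash t:A$ and $\Gamma\vdash t\equiv u:A$ are
decidable. Two terms of the same type are judgmentally equal if and only if
they have the same normal form.
\end{theorem}
\begin{proof}
The second statement follows from Proposition~\ref{prop:nf},
Lemma~\ref{lem:basic}(1) and confluence. It reduces equality to typing. It
also shows that, for well-formed types $A$ and $B$, the relation $A\preceq B$
is decidable, and that it allows one to pass from $t:A$ to $t:B$.

Given a well-formed $\Gamma$, we decide by recursion on $t$ whether $t$ is
typable. If it is, we compute a type $\tau(t)$ of $t$ such that
$\tau(t)\preceq A$ whenever $\Gamma\vdash t:A$. For a well-formed type $A$,
the judgment $t:A$ is then equivalent to $\tau(t)\preceq A$. Likewise, $t$ is a
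type exactly when $\tau(t){\downarrow}$ is a sort, and this is its least sort.

By Lemma~\ref{lem:basic}(3), we need only test the premises of the rule for
the root symbol of $t$. Their subjects are immediate subterms of $t$. If we
test them from left to right, the context and the type in each premise are
well formed by the earlier premises, using substitution in the case of (op).
Unless $t$ is a product, the type in the conclusion is determined by $\Gamma$
and $t$, and we take it as $\tau(t)$. For a product we use the least sorts of
its components, which is correct because $\sqcup$ is monotone.

To decide an arbitrary judgment $\Gamma\vdash t:A$, check $\Gamma$ from left
to right, check that $A$ is a type and that $t$ is typable, and test
$\tau(t)\preceq A$.
\end{proof}

\begin{corollary}[Canonicity]
If $\vdash t:\op N_n$, then $\vdash t\equiv\underline l:\op N_n$ for some
$l<n$. In particular, $\op N_0$ has no closed inhabitant.
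\end{corollary}
\begin{proof}
By soundness $t\in\cl\{\underline l\mid l<n\}$. Consider the terms of $\NN$
whose $\tom$-normal form either has a free variable, or is some $\underline l$
followed by wrappers. They form a candidate containing each $\underline l$, so
$t$ is one of them. As $t$ is closed, the second alternative holds. Deleting
all wrappers from the reduction to $\nf(t)$ gives $t\to^*\underline l$, and
Proposition~\ref{prop:nf} applies.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Type theory with large induction-recursion, first-class signatures and an
impredicative sort is strongly normalizing (Theorem~\ref{thm:main}). Without
the $\eta$-rules and proof irrelevance, it has decidable type checking
(Theorem~\ref{thm:dec}). No analysis of how the term for a signature reduces
is needed, because soundness for the four open terms $E,F,H,M$ can be applied
at each stage of the construction.

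The results have limits. We assume Mahlo cardinals, and we have not determined
the weakest sufficient assumption. The measure $\WW$ is computable on typable
terms, but computing it involves normalizing. The extra rules of $\IRe$ belong
to judgmental equality and not to reduction, and we make no claim of
decidability for that calculus. Caution is needed there: Abel and
Coquand~\cite{AC} show that normalization can fail in an impredicative theory
when the eliminator of a proof-irrelevant equality computes without inspecting
the proof. Our rule for $\op J$ waits for $\op{refl}$. Lastly, we have not
taken indexed induction-recursion~\cite{DSindexed} as primitive.
Kov\'acs~\cite{Kovacs} constructs it from the unindexed principle and basic
type formers.

Earlier SN theorems for impredicative theories include those of Luo~\cite{Luo}
for cumulative universes, and of Werner~\cite{Werner} and Goguen~\cite{Goguen}
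for inductive types. Two recent results transfer one form of normalization to
another: from weak to strong normalization in pure type systems~\cite{OpenAI},
and from reduction-free to algorithmic normalization in a theory with natural
numbers and $\eta$-rules~\cite{FLL}. Both take a normalization theorem as
input, and neither treats inductive-recursive types.

Preventing erasure in order to deduce strong from weak normalization is a
method of Nederpelt~\cite{Nederpelt} and Klop~\cite{Klop}. The strict domain
model of Coquand and Spiwack~\cite{CS} serves a similar purpose semantically.
Here memory is what allows candidates to be closed under conversion, so that
a single lemma covers all the destructors.

\appendix
\section{Technical appendix}

\subsection{Proofs of Section~\ref{sec:model}: realizability with memory}
\label{app:sound}

\begin{proof}[Proof of Proposition~\ref{prop:sound}]
We prove both items by simultaneous induction, for all
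$(\rho,\gamma)\models\Gamma$. Bound variables are chosen fresh for $\Gamma$
and $\gamma$. If $s\Vdash a:\sem A_\rho$, then extending $\rho$ by $x:=a$ and
$\gamma$ by $x:=s$ gives a pair satisfying $\Gamma,x{:}A$. This applies with
$s=x$ to every $a\in|\sem A_\rho|$.

The rules (prod), (lam) and (app) share their first two premises. For these,
the induction hypothesis gives $\sem A_\rho\in|\bs U_i|$ and $A\gamma\in\NN$.
It also gives $\sem B_{\rho,x:=a}\in|\bs U_j|$ for all $a\in|\sem A_\rho|$.
Taking $a=\ee$ and $s=x$, it gives $B\gamma\in\NN$.
\begin{enumerate}
\item (var) holds by assumption. (sort) and (cum) follow from
$\bs U_i\in|\bs U_{i+1}|$ and $\bs U_i\subseteq\bs U_{i+1}$. (conv) follows
from the induction hypothesis for its equality premise.
\item (prod): the denotation lies in $|\bs U_{i\sqcup j}|$ by~\eqref{eq:prod},
and the term is in $\NN$ because $A\gamma$ and $B\gamma$ are.
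\item (lam): the induction hypothesis for the third premise is the assumption
of Lemma~\ref{lem:abs}.
\item (app): since $A\gamma,B\gamma\in\NN$, the definition of $\bs\Pi$ applies.
The resulting type is $\sem{B[x:=u]}_\rho$ by~\eqref{eq:subst}.
\item (op): by the induction hypothesis and~\eqref{eq:subst}, the values
$\sem{\vec u}_\rho$ and the terms $\vec u\gamma$ satisfy the context of the
declaration. Adequacy and~\eqref{eq:subst} give the result. An instance of an
equation is treated in the same way, using validity.
\item Reflexivity, symmetry, transitivity and the equality versions of (cum)
and (conv) are immediate. The congruence rules hold because the interpretation
is compositional. Under a binder, the two domains are equal by the first
premise, and we use the induction hypothesis at each of their elements.
\item The $\beta$-rule: we have $\sem u_\rho\in|\sem A_\rho|$ by the induction
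hypothesis. So the left-hand side denotes
$\sem t_{\rho,x:=\sem u_\rho}$, and~\eqref{eq:subst} applies.
\item The $\eta$-rule for functions: by the induction hypothesis,
$\sem t_\rho=\lam(g)$ for some $g$ with domain $|\sem A_\rho|$. Hence
$\lam(a\mapsto\sem t_\rho\cdot a)=\sem t_\rho$.
\item Proof irrelevance: $\sem A_\rho\in|\bs U_{-1}|$ has $\ee$ as its only
element, so both terms denote $\ee$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Proofs of Section~\ref{sec:checking}: type checking}
\label{app:basic}

Below, $J$ stands for either $t:A$ or $t\equiv u:A$.

\begin{lemma}[Structural properties]
\label{lem:struct}
\leavevmode
\begin{enumerate}
\item If $\Gamma\vdash J$, then $\vdash\Gamma$, and $J$ holds in every
well-formed context containing $\Gamma$.
\item If $\Delta\vdash J$ and $\Gamma\vdash\theta:\Delta$, then
$\Gamma\vdash J\theta$.
\item Suppose that $\Delta\vdash t:A$ and $\Gamma\vdash\theta:\Delta$, and that
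$\Gamma\vdash x\theta\equiv x\theta':B\theta$ for all $x{:}B\in\Delta$. Then
$\Gamma\vdash t\theta\equiv t\theta':A\theta$.
\item If $\Gamma\vdash A\equiv A':\U_i$, $\Gamma\vdash A':\U_i$ and
$\Gamma,x{:}A\vdash J$, then $\Gamma,x{:}A'\vdash J$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first three items are proved in turn by induction on the derivation. Under
a binder $x{:}B$, we extend $\Gamma$ by $x{:}B\theta$ and the substitutions by
$x:=x$. In the third item, each rule for a term former is replaced by its
congruence rule, and the equality premise of (conv) is handled by the second
item. The fourth item is the second one for the identity substitution, since
$\Gamma,x{:}A'\vdash x:A$ by (conv).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Each equality rule of $\IR$ preserves $\approx$, so $t\equiv u$ implies
$t\approx u$. A typing derivation ends with the rule for the root symbol of
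its subject, followed by instances of (cum) and (conv). Each of these moves
the type upwards for $\preceq$, which gives the third item.

The remaining claims are proved by simultaneous induction on derivations, with
the help of Lemma~\ref{lem:struct}. The type in the conclusion of a typing
rule is well formed by weakening for (var), by (prod) for (lam), and by
substitution for (app) and (op). For (conv) we use the induction hypothesis,
and in the other cases the type is a sort.

For a congruence rule, the left-hand side is typed by the corresponding typing
rule. The primed components have the unprimed types by the induction
hypothesis. We move them to the primed contexts by
Lemma~\ref{lem:struct}(4), and to the primed types by (conv). The equalities
needed for this come from the premises, from the congruence rule for products,
or, in the case of (op), from Lemma~\ref{lem:struct}(3) applied to the
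declaration. The typing rule now applies to the right-hand side. Its type is
converted back by the congruence rule for products or by
Lemma~\ref{lem:struct}(2,3).

For the $\beta$-rule and the equations, the left-hand side is typed by (app)
or (op), and the right-hand side by substitution. The other equality rules
follow directly from the induction hypothesis.
\end{proof}

\end{document}
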